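# Self-correcting open-loop control of traveling spots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstone mode control moves a reaction-diffusion spot along a prescribed trajectory without knowledge of the kinetics, but it has no built-in way to correct errors. We add two terms to it: a weak copy of the spot and a transverse antiderivative of its rotational mode. The new signal is still open-loop. It requires only the profile, the speed and one calibration number. For arbitrary smooth kinetics with a stable traveling spot, we prove for the full partial differential equation that this signal locks position and orientation to every sufficiently gentle protocol. Initial errors decay exponentially, and small persistent disturbances do not accumulate. For slowly varying protocols within $\epsilon$ of the natural velocity, the control amplitude and the residual error are $O(\epsilon)$. We also show that, unless an overlap integral vanishes, no open-loop control can stably track all such protocols with an error of smaller order.

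**Keywords:** open-loop control, reaction-diffusion system, spots, Goldstone modes, stability

## 1. Introduction

Self-propelled spots occur in gas discharges, chemical reactions and many other dissipative media [1]. A basic control task is to make a spot follow a *protocol of motion*, that is, a prescribed position and orientation as functions of time. Feedback requires continuous observation of the medium, and optimal control requires its equations. An open-loop signal that needs neither is therefore attractive.

Löber and Engel found such a signal for one-dimensional waves [2]. Martens, Ryll, Löber, Tröltzsch and Engel extended it to planar spots [3]. Their *Goldstone mode control* makes the rigidly transported spot an exact solution and agrees numerically with optimal control. Whether this solution attracts is a separate question. In the simulations of [3], weakly accelerated spots turn away and escape, and orientation control is fragile. Stability has been analyzed for one-dimensional waves at the level of a reduced equation of motion [4, 5]. There it depends on the protocol and on the wave's response function.

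Other work supplies the idea of a trap. Moving heterogeneities drag chemical pulses and spots [6, 7], and modulated driving fields hold optical solitons [8]. For oscillators, entraining waveforms can be designed from the phase response curve [9]. These approaches use properties of a particular model or its response functions. Closest in spirit is the work of Lee, Burghi and Sepulchre [10]. They perturb reference trajectories of ordinary differential equations to make them contracting, in one example by slightly enlarging a periodic orbit.

Here we construct a weak trap for planar traveling spots whose restoring action follows from symmetry, whatever the kinetics. Section 2 states the assumptions. Section 3 gives the control and proves that it is stable. Section 4 applies it to specific protocols, proves a matching lower bound on the error, and treats actuation of a single species. Section 5 concludes.

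## 2. Spot model

We consider $n$ species on the plane,

$$\partial_tU=\mathbb D\Delta U+R(U)+f+h. \tag{1}$$

The matrix $\mathbb D$ is positive and diagonal, $R$ is smooth, $f$ is the control, and $h$ is an unknown disturbance. We use mild solutions in the space $X$ of bounded uniformly continuous functions, with supremum norm $\|\cdot\|$. Forcing terms are continuous in time with values in $X$. The $L^2$ pairing is $\langle\cdot,\cdot\rangle$, and $\mathcal S$ is the Schwartz class.

A rigid motion $g=(p,\varphi)$ acts by $(gU)(\mathbf r)=U(\mathbb A(-\varphi)(\mathbf r-p))$, where $\mathbb A$ denotes counterclockwise rotation. The generators

$$T_1=-\partial_x,\qquad T_2=-\partial_y,\qquad T_3=y\partial_x-x\partial_y$$

are skew-adjoint. Along a curve $g(t)$ we have $\frac{d}{dt}gU=g\sum_j\xi_jT_jU$ for fixed smooth $U$. The *body velocity* $\xi=(\mathbb A(-\varphi)\dot p,\dot\varphi)$ consists of forward speed, side slip and turning rate.

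We measure concentrations from the rest state and assume that the medium supports a stable traveling spot, in the following standard sense.

* **(H1)** $R(0)=0$, and all eigenvalues of $R'(0)-\kappa^2\mathbb D$ have negative real part for every $\kappa\ge0$.
* **(H2)** There are $v_0>0$ and a nonzero profile $U_c\in\mathcal S$, even in $y$, with $\mathbb D\Delta U_c+v_0\partial_xU_c+R(U_c)=0$.
* **(H3)** For $L=\mathbb D\Delta+v_0\partial_x+R'(U_c)$, zero is an isolated eigenvalue whose generalized eigenspace is spanned by the Goldstone modes $G_j=T_jU_c$. The remaining spectrum lies in $\operatorname{Re}\lambda\le-\gamma_0<0$. The spectral projection is $\Pi=\sum_i\langle W_i,\cdot\rangle G_i$, with response functions $W_i\in\mathcal S$.

In particular, $e^{tL}(1-\Pi)$ decays exponentially. The functions $G_1,W_1$ are even in $y$, and the other four are odd. Applying $T_j$ to the profile equation and passing to adjoints gives

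$$LG_j=v_0\delta_{j3}G_2,\qquad L^*W_i=v_0\delta_{i2}W_3,\qquad \langle W_i,G_j\rangle=\delta_{ij}. \tag{2}$$

Thus $G_3$ is only a generalized eigenfunction: a heading error produces a linearly growing lateral error. This Jordan block is the main obstacle to weak control.

## 3. Locking position and orientation of traveling spots

### 3.1. Analytical expression for the control signal

Let $g_d(t)$ be a $C^1$ protocol with body velocity $\xi_d$. The desired state is $U_d=g_dU_c$, and the control of [3] reads

$$f_{\rm Gold}=g_d\sum_j(\xi_{d,j}-v_0\delta_{j1})G_j .$$

Suppose that the spot is actually at $g_dq$. The error $q=(q_1,q_2,q_3)$ consists of a longitudinal offset, a lateral offset and an angle. To first order, a forcing $g_dF$ changes the spot's body velocity by $\langle qW_i,F\rangle$, as shown in section 3.3. The derivative of this response is

$$\partial_{q_j}\langle qW_i,F\rangle\big|_{q=0}=-\langle W_i,T_jF\rangle. \tag{3}$$

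Goldstone mode control uses (2) to fix the *value* of the response. We use (2) to fix its *derivative*.

For $F=U_c$, the matrix (3) is minus the identity, so a copy of the spot damps all three errors. This alone is too weak. Because of the Jordan block, a coupling of size $\epsilon$ from $q_2$ to $\dot q_3$ can cause growth at rate $\sqrt\epsilon$. We therefore add a restoring torque, supplied by

$$Z(x,y)=-\int_{-\infty}^{y}G_3(x,y')\,dy',\qquad T_2Z=G_3 .$$

Since $G_3$ is odd in $y$, the function $Z$ is even in $y$ and belongs to $\mathcal S$. Define

$$P=U_c+\eta Z+s,\qquad \beta=\langle W_1,P\rangle .$$

Here $s\in\mathbb R^n$ is an optional uniform input. The weight $\eta$ is any positive number small enough that $\eta|\langle W_i,T_iZ\rangle|\le\frac14$ for $i=1,3$. Parity, (2) and (3) show that the matrix $\mathsf B_{ij}=-\langle W_i,T_jP\rangle+\beta\delta_{i2}\delta_{j3}$ has the form

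$$\mathsf B=\begin{pmatrix}\mathsf B_{11}&0&0\\0&-1&\mathsf B_{23}\\0&-\eta&\mathsf B_{33}\end{pmatrix},\qquad \mathsf B_{11},\mathsf B_{33}\le-\tfrac34 . \tag{4}$$

Write $\xi_d=c\,e_1+a(t)$, where $c$ is a cruising speed. For a gain $k>0$, our control is

$$\boxed{\;f=g_d(t)\Big[\sum_ja_j(t)G_j+k\,(U_c+\eta Z+s)\Big],\qquad c=v_0+k\beta.\;} \tag{5}$$

The only datum beyond $U_c$ and $v_0$ is the number $\beta$. It can be measured without a model: a free spot kicked by $\epsilon P$ ends up displaced along its axis by $\epsilon\beta+O(\epsilon^2)$.

The number $\beta$ is affine in $s$, with gradient $\int W_1$. Suppose that $\int W_1\ne0$, meaning that some uniform input changes the spot's speed to first order. Then $s$ can be chosen so that $\beta=0$, and (5) is simply $f_{\rm Gold}+k\,g_dP$.

The following theorem also allows an error in $c$.

**Theorem 1.** *Assume (H1)–(H3) and fix $\eta$ and $s$ as above. There are $\delta,C>0$ such that the following holds for all $0<k\le\delta^2$. Let $a=a^{\rm s}+a^{\rm r}$, with $a^{\rm s}$ of class $C^1$, $a^{\rm r}$ continuous, and*

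$$|a^{\rm s}|\le\delta k,\qquad|\dot a^{\rm s}|\le\delta k^2,\qquad|a^{\rm r}|\le\delta k^{3/2}.$$

*Suppose that, for some $p_0\in\mathbb R^2$,*

$$\varepsilon_0:=|p_0|+k^{-1/2}\|U(0)-U_d(\cdot-p_0,0)\|\le\delta,$$

$$\mu:=k^{-1}|c-v_0-k\beta|+k^{-3/2}\sup_t\|h(t)\|\le\delta .$$

*Then the solution of (1) with the signal $f$ in (5) exists for all $t\ge0$, and*

$$\|U(t)-U_d(t)\|\le C\big(\varepsilon_0e^{-kt/2}+k+\mu\big). \tag{6}$$

*If $\mu=0$, any two such solutions satisfy*

$$\|U(t)-\tilde U(t)\|\le C_k\,e^{-kt/2}\,\|U(0)-\tilde U(0)\|, \tag{7}$$

*where only $C_k$ depends on $k$.*

The control has amplitude $O(k)$, yet the range of initial positions from which it captures the spot does not shrink as $k\to0$.

### 3.2. Two auxiliary estimates

The first estimate separates the Goldstone modes from the decaying deformations in a moving frame.

**Lemma 1.** *Let $g(t)$ have body velocity $v_0e_1+\zeta(t)$, and let*

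$$\partial_tz=\mathbb D\Delta z+R'(gU_c)z+\Sigma(t). \tag{8}$$

*Put $\alpha_i=\langle gW_i,z\rangle$ and $z^\perp=z-g\sum_j\alpha_jG_j$. Then*

$$\dot\alpha_i=v_0\delta_{i2}\alpha_3+\sum_j\zeta_j\langle gT_jW_i,z\rangle+\langle gW_i,\Sigma\rangle. \tag{9}$$

*There are $\zeta_0,\gamma,C>0$ such that, if $|\zeta|\le\zeta_0$ throughout, then $\|z^\perp\|\le m$, where*

$$\dot m=-2\gamma m+C(\|\Sigma\|+|\zeta||\alpha|),\qquad m(0)=C\|z^\perp(0)\|.$$

*Proof.* Differentiating $\alpha_i$ and using (2) gives (9). By (2) and (9), $z^\perp$ solves (8) with a source bounded by $C(\|\Sigma\|+|\zeta|\|z\|)$.

Choose $T$ with $\|e^{TL}(1-\Pi)\|\le\frac14$. On $[t_0,t_0+T]$, let $\bar g$ be the free motion starting from $g(t_0)$. Its evolution operator is $\bar g(t)e^{(t-t')L}\bar g(t')^{-1}$, and $\|R'(gU_c)-R'(\bar gU_c)\|\le C_T\zeta_0$. For small $\zeta_0$, Duhamel's formula and Gronwall's inequality yield

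$$\|z^\perp(t_0+T)\|\le\tfrac12\|z^\perp(t_0)\|+C\int_{t_0}^{t_0+T}(\|\Sigma\|+|\zeta||\alpha|)\,dt .$$

At intermediate times the same bound holds, with the integral stopped there and $\frac12$ replaced by a constant. Iteration proves the claim with $2\gamma=T^{-1}\ln2$. ∎

The second estimate concerns the error $q$. Its transverse part oscillates with frequency of order $\sqrt k$, much faster than it is damped. Small nonlinear forces could therefore overwhelm the damping in a naive estimate. We absorb them into an energy. Set

$$|q|_k=|q_1|+|q_2|+k^{-1/2}|q_3|.$$

**Lemma 2.** *There are $\epsilon_*,C>0$, depending only on $\mathsf B$ and $v_0$, with the following property. Let $k\le\epsilon_*^2$. Let $B(q,t)$ be $C^1$ on the cube $\max|q_i|\le r$ and satisfy*

$$|D_qB-\mathsf B|\le\epsilon_*,\qquad|B(0,t)|\le\nu\le\epsilon_*r,\qquad|\partial_tB|\le k(\nu+\epsilon_*|q|).$$

*Then there is a function $E(q,t)\ge0$ with $\sqrt E\le C(|q|_k+\nu)$ and $|q|_k\le C(\sqrt E+\nu)$ such that every solution of*

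$$\dot q=v_0q_3e_2+kB(q,t)+\rho(t) \tag{10}$$

*in the cube satisfies, for the upper right derivative,*

$$\tfrac{d}{dt}\sqrt E\le-\tfrac23k\sqrt E+C(k\nu+|\rho|_k).$$

*Proof.* Put $b=-B_3(q_1,q_2,0,t)$. By (4), $\partial_2b=\eta+O(\epsilon_*)$ and $\partial_1b=O(\epsilon_*)$. Hence $b$ has a unique zero $q_2=y_*(q_1,t)$, and $|y_*|\le C(\nu+\epsilon_*|q_1|)$. Define

$$u=q_2-y_*,\qquad\Psi=\int_{y_*}^{q_2}b\,dq_2',\qquad E=\tfrac12q_1^2+\frac{v_0}{2k}q_3^2+\Psi .$$

Then $b=(\eta+O(\epsilon_*))u$ and $\Psi=\frac12(\eta+O(\epsilon_*))u^2$, which gives the two comparison bounds. Differentiation along (10) gives

$$\dot E=kq_1B_1+v_0q_3(B_3+b)+kbB_2+kB_1\partial_1\Psi+\partial_t\Psi+O(\sqrt E\,|\rho|_k).$$

The large terms have combined into $B_3+b=(\mathsf B_{33}+O(\epsilon_*))q_3$. Since $|q_3|\le C\epsilon_*\sqrt E$, we also have

$$B_1=\mathsf B_{11}q_1+O(\nu+\epsilon_*\sqrt E),\qquad B_2=-u+O(\nu+\epsilon_*\sqrt E),$$

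$$\partial_1\Psi=O(\epsilon_*|u|),\qquad\partial_t\Psi=O\big(k|u|(\nu+\epsilon_*\sqrt E)\big).$$

With (4), it follows that

$$\dot E\le-(\tfrac32-C\epsilon_*)kE+C\sqrt E\,(k\nu+|\rho|_k).$$

Choose $\epsilon_*$ with $C\epsilon_*\le\frac16$. ∎

### 3.3. Stability of the control

We now prove Theorem 1. The decomposition into a motion on the Euclidean group and a transverse deformation is classical [11, 12]. The new points are the structure (4) and estimates that are uniform in $k$ and in time.

**Step 1: decomposition.** Let $F=\sum_ja_jG_j+kP$, so that $f=g_dF$. The first-order deformation

$$V=k\int_0^\infty e^{tL}(1-\Pi)P\,dt$$

satisfies $LV=-(1-\Pi)F$ and $\Pi V=0$. By elliptic regularity, all derivatives of $V$ are bounded. Hence $(\mathbb D\Delta+v_0\partial_x+R'(0))V\in\mathcal S+\mathbb R^n$. By (H1), this constant-coefficient operator has an inverse Fourier multiplier that preserves $\mathcal S+\mathbb R^n$. Thus $V/k$ is a fixed element of $\mathcal S+\mathbb R^n$. Consequently

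$$Q=R(U_c+V)-R(U_c)-R'(U_c)V$$

and $T_jQ$ are $O(k^2)$.

Near the group orbit of $U_c$, the implicit function theorem gives a locally unique decomposition

$$U=g(U_c+V)+z,\qquad\langle gW_i,z\rangle=0,\qquad g=g_dq ,$$

with $g$ depending smoothly on $U$. Initially $|q|_k\le C\varepsilon_0$ and $\|z\|\le C(\varepsilon_0\sqrt k+k)$. We work on the maximal time interval on which

$$|q|_k\le r,\qquad\|z\|\le r\sqrt k. \tag{11}$$

The small number $r$ is chosen in Step 3, and then $\delta\ll r$. Until then, constants do not depend on $r$, $\delta$ or $k$.

Let $v_0e_1+\zeta$ be the body velocity of $g$. Substitution into (1) shows that $z$ solves (8) with

$$\Sigma=g\Big[q^{-1}F-(1-\Pi)F+Q-\sum_j\zeta_jT_j(U_c+V)\Big]+h+\mathcal N, \tag{12}$$

where

$$\mathcal N=R(g(U_c+V)+z)-R(g(U_c+V))-R'(gU_c)z=O\big((k+\|z\|)\|z\|\big).$$

Put $\mathsf M_{ij}=\delta_{ij}+\langle W_i,T_jV\rangle$. Since $\alpha=0$, equation (9) becomes

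$$\sum_j\big(\mathsf M_{ij}-\langle gT_jW_i,z\rangle\big)\zeta_j=\langle qW_i,F\rangle+\langle W_i,Q\rangle+\langle gW_i,h+\mathcal N\rangle. \tag{13}$$

Define $\hat\zeta=\mathsf M^{-1}\big(\langle qW_i,F\rangle+\langle W_i,Q\rangle\big)_i$. Under (11) we obtain $|\zeta|\le Ck$ and

$$|\zeta-\hat\zeta|\le C\big(\|h\|+(k+\|z\|)\|z\|\big). \tag{14}$$

Moreover, $q^{-1}F-F=O(k|q|)$ and $\Pi F-\sum_j\hat\zeta_jG_j=O(k|q|+k^2)$. Inserting these bounds in (12) and applying Lemma 1 gives $\|z\|\le m$, where

$$\dot m\le-\gamma m+Ck(|q|_k+k+\mu),\qquad m(0)\le C(\varepsilon_0\sqrt k+k). \tag{15}$$

**Step 2: equation for the error.** Put $\mathsf R=\operatorname{diag}(\mathbb A(q_3),1)$. The exact kinematic equation for $q=g_d^{-1}g$ is

$$\dot q=\mathsf R(v_0e_1+\zeta)-ce_1-a+a_3(q_2,-q_1,0)^T .$$

Because $\hat\zeta$ is affine in $a$, we can write

$$\mathsf R\hat\zeta-k\beta e_1-a+a_3(q_2,-q_1,0)^T=kB^0(q)+\mathsf C(q)a .$$

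The matrix $\mathsf C$ is bounded in $C^2$, and $\mathsf C(0)=\mathsf M^{-1}-I=O(k)$. Also

$$B^0=\mathsf R\,(\langle qW_i,P\rangle)_i-\beta e_1+O(k)\quad\text{in }C^2 .$$

Parity and (3) give $B^0(0)=O(k)$ and $DB^0(0)=\mathsf B+O(k)$. Therefore $B=B^0+\mathsf Ca^{\rm s}/k$ satisfies

$$|D_qB-\mathsf B|\le C(r+\delta),\qquad|B(0,t)|\le Ck,\qquad|\partial_tB|\le C\delta k(k+|q|).$$

For small $r$ and $\delta$, Lemma 2 applies with $\nu=Ck$. The error solves (10) with

$$\rho=v_0(\cos q_3-1,\ \sin q_3-q_3,\ 0)^T-(c-v_0-k\beta)e_1+\mathsf C(q)a^{\rm r}+\mathsf R(\zeta-\hat\zeta).$$

Using (11), (14) and $\sqrt k\le\delta\le r$, we find

$$|\rho|_k\le Cr(k|q|_k+m)+Ck(k+\mu).$$

**Step 3: closing the estimate.** Lemma 2 and (15) now give, for some constant $C_1$,

$$\tfrac d{dt}\sqrt E\le-(\tfrac23-C_1r)k\sqrt E+C_1rm+Ck(k+\mu),$$

$$\dot m\le-\gamma m+C_1k\sqrt E+Ck(k+\mu).$$

Fix $r$ small enough for Step 2 and such that $C_1r+2C_1^2r/\gamma\le\frac16$. For $k\le\gamma$, the function $H=\sqrt E+(2C_1r/\gamma)m$ then satisfies $\dot H\le-\frac k2H+Ck(k+\mu)$. Hence

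$$|q|_k+\|z\|\le C\big(\varepsilon_0e^{-kt/2}+k+\mu\big). \tag{16}$$

In particular $|q|_k\le C\delta$. From (15) we also get $\|z\|\le m(0)+Ck\le C\delta\sqrt k$. For small $\delta$, both bounds in (11) hold strictly, so the solution continues for all time. Since $\|U-U_d\|\le C(|q|+k+\|z\|)$, estimate (6) follows.

**Step 4: contraction.** Let $\mu=0$. By (16), both solutions satisfy $|q|_k+\|z\|\le Ck$ for $t\ge t_1=2k^{-1}\ln(1/k)$. In this region, (13) shows that $\zeta-\hat\zeta$ has Lipschitz constants $O(k^2)$ in $q$ and $O(k)$ in $z$. By (12), $\Sigma$ has Lipschitz constant $O(k)$ in both variables.

Write $\check q=q-\tilde q$ and $\check z=z-\tilde z$. Then $\check z$ solves (8), in the frame $g$, with a source of size $O(k|\check q|+k\|\check z\|)$. Furthermore,

$$\langle gW_i,\check z\rangle=\langle\tilde gW_i-gW_i,\tilde z\rangle=O(k|\check q|).$$

Lemma 1, started at $t_1$, yields

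$$\|\check z\|\le\check m+Ck|\check q|,\qquad\dot{\check m}\le-\gamma\check m+Ck|\check q| .$$

Subtracting the two error equations shows that $\check q$ solves (10) with the linear field $D_qB(0,t)\check q$ and a remainder satisfying

$$|\rho|_k\le C(\delta k|\check q|_k+\sqrt k\,\check m).$$

Apply Lemma 2 with $\nu=0$, and call the resulting energy $\check E$. For small $\delta$,

$$\tfrac d{dt}\big(\sqrt{\check E}+k^{1/4}\check m\big)\le-\tfrac k2\big(\sqrt{\check E}+k^{1/4}\check m\big).$$

The quantity $|\check q|+\|\check z\|$ is comparable to $\|U-\tilde U\|$. Gronwall's inequality on $[0,t_1]$ completes the proof of (7). ∎

Step 1 also justifies the calibration in section 3.1. For $f=h=0$ and $V=0$, equation (13) gives $\zeta=O(\|z\|^2)$, and $z$ decays exponentially by Lemma 1. The kick $\epsilon P$ is even in $y$. It therefore produces an axial shift $\epsilon\langle W_1,P\rangle+O(\epsilon^2)$, which subsequently changes by only $O(\epsilon^2)$.

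## 4. Examples

### 4.1. Position and orientation control

**Prescribed paths.** Take any smooth curve, of finite or infinite length, whose curvature $\kappa$ and its arclength derivative satisfy

$$|\kappa|\le\delta k/c,\qquad|\kappa'|\le\delta k^2/c^2 .$$

Traversing it tangentially at speed $c=v_0+k\beta$ corresponds to $a=(0,0,c\kappa)$, so Theorem 1 applies. Thus every regular smooth closed curve can be followed indefinitely once it is sufficiently enlarged. No assumption beyond (H1)–(H3) is needed.

**Prescribed velocities.** Suppose $\int W_1\ne0$, and choose $s$ so that $\beta=0$. Consider any protocol with $|\xi_d-v_0e_1|\le\epsilon$, where $\epsilon$ is small.

* If $|\dot\xi_d|\le\epsilon^2$, take $k=\epsilon/\delta$. The control amplitude and the residual error are $O(\epsilon)$. The amplitude therefore has the same order as that of $f_{\rm Gold}$.
* For arbitrary continuous time dependence, take $k=(\epsilon/\delta)^{2/3}$. Both quantities are then $O(\epsilon^{2/3})$.

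### 4.2. Limits on the accuracy of stable control

Goldstone mode control has no residual error, whereas (6) has one. We now show that in general this cannot be avoided. The variational equation along a controlled solution,

$$\partial_t\phi=\mathbb D\Delta\phi+R'(U)\phi, \tag{17}$$

does not contain the control. Stability is therefore a property of the trajectory alone, as also exploited in [10].

Consider the steady protocols $\xi_d=v_0e_1+\epsilon e_l$. These are a speed change for $l=1$, a side slip for $l=2$, and circular motion for $l=3$. Define

$$\chi_1=-v_0\langle W_3,T_1G_2\rangle,\qquad\chi_l=v_0\langle W_1,T_lG_2\rangle\langle W_3,T_lG_1\rangle\quad(l=2,3).$$

**Theorem 2.** *Assume (H1)–(H3). For $l=1$, suppose that $\epsilon\chi_1>0$ and put $\lambda=(\epsilon\chi_1)^{1/2}$. For $l=2,3$, suppose that $\chi_l\ne0$ and put $\lambda=|\epsilon^2\chi_l|^{1/3}$. There is $c_0>0$ such that the following holds for all small $\epsilon\neq0$. If any open-loop control produces a solution with*

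$$\sup_{t\ge0}\|U(t)-U_d(t)\|\le c_0\lambda^2,$$

*then (17) has a solution that grows at least like $e^{\lambda t/4}$.*

*Proof.* Apply Lemma 1 to $\phi$, with $g=g_d$, $\zeta=\epsilon e_l$ and $\Sigma=(R'(U)-R'(U_d))\phi$. Take $c_0\le1$. Since $\lambda^2\le C|\epsilon|$, we obtain

$$\dot\alpha=\mathsf K\alpha+O(c_0\lambda^2|\alpha|+|\epsilon|m),\qquad\dot m\le-\gamma m+C|\epsilon||\alpha|,$$

where $\mathsf K_{ij}=v_0\delta_{i2}\delta_{j3}-\epsilon\langle W_i,T_lG_j\rangle$.

For $l=1$, parity decouples the first index from the other two in $\mathsf K$, and $v_0\mathsf K_{32}=\lambda^2$. Set

$$\alpha=(\hat\alpha_1,\ \hat\alpha_2,\ \lambda\hat\alpha_3/v_0),\qquad\mathsf A\hat\alpha=(0,\hat\alpha_3,\hat\alpha_2).$$

For $l=2,3$, parity allows nonzero overlaps only in the entries $12$, $13$, $21$ and $31$. Moreover, $v_0\mathsf K_{12}\mathsf K_{31}=\pm\lambda^3$. Set

$$\alpha=(\mathsf K_{12}\hat\alpha_1/\lambda,\ \hat\alpha_2,\ \lambda\hat\alpha_3/v_0),\qquad\mathsf A\hat\alpha=(\hat\alpha_2,\hat\alpha_3,\pm\hat\alpha_1).$$

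In both cases $|\alpha|\le C|\hat\alpha|$ and

$$\dot{\hat\alpha}=\lambda\mathsf A\hat\alpha+O\big((c_0\lambda+\lambda^2)|\hat\alpha|+|\epsilon|m/\lambda\big).$$

The matrix $\mathsf A$ is normal. Its eigenvalues are $0,\pm1$ in the first case and the cube roots of $\pm1$ in the second. Split $\hat\alpha=\hat\alpha_++\hat\alpha_-$ orthogonally according to eigenvalues with real part at least $\frac12$ and at most $0$. The first subspace is nontrivial.

Consider the cone

$$|\hat\alpha_-|\le|\hat\alpha_+|,\qquad m\le C_2|\epsilon||\hat\alpha_+|.$$

Choose $C_2$ so large that $\dot m<0$ on its second face. Inside the cone, the remainder above is $O((c_0\lambda+\lambda^2)|\hat\alpha_+|)$, because $\epsilon^2\le C\lambda^3$. For small $c_0$ and $\epsilon$ we therefore have

$$\tfrac d{dt}|\hat\alpha_+|\ge\tfrac\lambda4|\hat\alpha_+|,\qquad\tfrac d{dt}|\hat\alpha_-|\le\tfrac\lambda8|\hat\alpha_+| .$$

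So the cone is forward invariant. Start with $\phi^\perp=0$, $\hat\alpha_-=0$ and $\hat\alpha_+\ne0$. The claim follows from $|\alpha|\le C\|\phi\|$. ∎

Theorem 2 applies to $f_{\rm Gold}$, for which $U=U_d$. It applies equally to any optimal control that meets the stated accuracy for all time. If $\chi_1\ne0$, then for one sign of the speed change every linearly stable trajectory deviates from $U_d$ by at least a constant times $|\epsilon|$. When $\int W_1\neq0$, section 4.1 attains this order, with a trajectory that is linearly stable by (7).

The failure under weak acceleration reported in [3] is consistent with $\chi_1>0$. The fragility of orientation control is consistent with $\chi_3\neq0$. We have not evaluated these integrals for that model.

### 4.3. Locking by a single control signal

The model studied in [3] is

$$\partial_tu=D_u\Delta u+\kappa_2u-u^3-\kappa_3v-\kappa_4w+\kappa_1,$$

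$$\tau\partial_tv=D_v\Delta v+u-v,\qquad\theta\partial_tw=D_w\Delta w+u-w .$$

Its linear inhibitors allow the elimination used in [3]. Let $(f_u,f_v,f_w)$ be the signal (5) for this system written in the form (1). Solve

$$\partial_t\hat v=(D_v\Delta\hat v-\hat v)/\tau+f_v,\qquad\partial_t\hat w=(D_w\Delta\hat w-\hat w)/\theta+f_w$$

with zero initial data. Then $(u,v,w)$ solves the fully actuated system if and only if $(u,v-\hat v,w-\hat w)$ solves the system driven through the activator alone by

$$f_u^{\rm sing}=f_u-\kappa_3\hat v-\kappa_4\hat w .$$

The maximum principle gives $\|\hat v\|+\|\hat w\|\le Ck$. Hence, whenever (H1)–(H3) hold for this model, Theorem 1 remains valid for the single signal $f_u^{\rm sing}$, with a larger $C$. Its construction uses the linear inhibitor equations and their couplings, but not the activator's nonlinearity.

## 5. Conclusion

The normalization $\langle W_i,G_j\rangle=\delta_{ij}$ determines how a spot responds to its Goldstone modes. It also determines how the response to their antiderivatives changes when the spot is displaced. This second fact yields the open-loop signal (5), which corrects errors in position, orientation and shape without a model of the kinetics. The stability proof holds for the full nonlinear equation and for all times. If $\chi_1\ne0$, the residual error for slowly varying protocols has the best possible order.

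The result assumes spectral stability of the free spot and is proved on the plane. Its smallness thresholds depend on the medium and are not explicit. It covers protocols near the natural motion, and does not cover the fast protocols simulated in [3]. Whether the one calibration number can be dispensed with remains open.
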